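\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{letteredthm}{Theorem}
\renewcommand{\theletteredthm}{\Alph{letteredthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\bZ{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\GL{{\mathrm{GL}}}
\def\SSu{{\mathrm{SS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cyclic quadrilaterals on the sphere]{Smooth curves on the sphere inscribe every cyclic quadrilateral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a Jordan curve on the unit sphere in $\bR^3$.
We prove that if $\gamma$ is $C^1$, then it passes through the vertices of a similar copy of every cyclic quadrilateral.
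The case of rectangles settles a conjecture of Naseri Sadr.
If $\gamma$ is only continuous, has diameter $2R$, and bounds a region of area $A$ containing no antipodal pair, then the diagonals of its inscribed rectangles realize a set of angles of measure at least $A/(2-2\cos R)$.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve $\gamma$ on the unit sphere $S^2\subset\bR^3$ \emph{inscribes} a quadrilateral $Q$ if some similar copy of $Q$ in $\bR^3$ has all four vertices on $\gamma$.
A circle inscribes exactly the cyclic quadrilaterals, so these are the only ones that every curve could inscribe.
Asking whether it does is the spherical form of a family of questions that began with Toeplitz's Square Peg Problem \cite{toeplitz}.

In the plane, symplectic geometry has answered many of these questions.
Greene and Lobb proved that a smooth Jordan curve inscribes every rectangle, and then every cyclic quadrilateral \cite{GL1,GL2}.
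Asano and Ike obtained every rectangle on a rectifiable curve \cite{AI}.
For an arbitrary Jordan curve, Greene and Lobb obtained a set of rectangles of positive measure \cite{GL4}.
Their idea is that the derivative of a spectral invariant is the value of a Hamiltonian at an inscribed rectangle, and so records the size of that rectangle.

The study of other constant curvature surfaces is due to Naseri Sadr \cite{NS}.
He proved that smooth Jordan curves in the hyperbolic plane inscribe cyclic quadrilaterals of every type.
On the sphere, he proved that a smooth curve $\gamma$ inscribes every rectangle provided that it is disjoint from its antipodal image $-\gamma$.
This excludes every curve that bisects the area, and it cannot be removed by approximation.
He conjectured that it is unnecessary \cite[Conjecture 1]{NS}, and he left open the cases of other cyclic quadrilaterals and of non-smooth curves.

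Our main result proves the conjecture, and does so for all cyclic quadrilaterals.
By a $C^1$ Jordan curve we mean the image of a $C^1$ embedding of the circle.

\begin{letteredthm}
\label{thm:A}
Every $C^1$ Jordan curve on $S^2$ inscribes every cyclic quadrilateral.
\end{letteredthm}

Two things obstruct the planar arguments.
Rotating a pair of points about its midpoint is singular at antipodal pairs, and the torus $\gamma\times\gamma\subset S^2\times S^2$ is usually not monotone.
We lift $\gamma$ to its Hopf torus in $\bC^2$, which makes the rotation linear.
Inscriptions then become invertible $2\times2$ matrices, and polar decomposition places the invertible matrices inside $T^*U(2)$.
There we construct a spectral invariant with a Derivative Property modelled on that of \cite{GL4}.
If there were no inscription, the invariant would have no possible slope.

The same property controls curves with no regularity.
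A \emph{$\theta$-rectangle} is one whose diagonals meet at angle $\theta\in(0,\pi)$.
Areas and diameters are measured in the round metric.

\begin{letteredthm}
\label{thm:B}
Let $\gamma\subset S^2$ be a Jordan curve of diameter $2R$, and suppose that it bounds an open region $\Omega$ of area $A$ with $\Omega\cap-\Omega=\emptyset$.
Then the set of $\theta\in(0,\pi)$ for which $\gamma$ inscribes a $\theta$-rectangle has measure at least $A/(2-2\cos R)$.
\end{letteredthm}

\noindent
The hypothesis holds if $\gamma\cap-\gamma=\emptyset$, or if $\gamma$ lies in a closed hemisphere.
We do not know whether the set has positive measure without it.
Circles attain the bound.

Section \ref{sec:proofs} deduces both theorems from the properties of the spectral invariant.
Section \ref{sec:tame} shows that the relevant deformations can be cut off near the degenerate quadrilaterals.
Section \ref{sec:round} describes the case of a round circle in terms of conormal bundles.
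One step there, which is not needed for rectangles, is deferred to the Appendix.
Section \ref{sec:derivative} constructs the invariant.
Its one substantial outside ingredient is the microlocal theory of sheaves \cite{GKS,KS}.

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:proofs}

We first turn inscriptions into Lagrangian intersections.
We then state what we need from the later sections and prove the two theorems.

Identify $S^2$ with $\bC P^1$, so that $U(2)$ acts by rotations, and write $[Z]$ for the point spanned by $Z\in\bC^2\setminus\{0\}$.
Suppose that $a,b\in\bC^2$ are nonzero and orthogonal, with $|a|^2+|b|^2=1$.
Then $\zeta\mapsto[a+\zeta b]$ maps the unit circle by a similarity onto the boundary of the cap with center $[a]$ and area $4\pi|b|^2$.
To see this, rotate so that $a=(\cos\frac r2,0)$ and $b=(0,\sin\frac r2)$.

Place the vertices of a cyclic quadrilateral $Q$ at points $\zeta_1,\dots,\zeta_4$ in cyclic order on the unit circle.
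Since the diagonals cross, there are weights $w_j>0$ with
\[
w_1+w_3=w_2+w_4=1,\qquad w_1\zeta_1+w_3\zeta_3=w_2\zeta_2+w_4\zeta_4 .
\]
Let $z_j$ be the column vector with entries $1,\zeta_j$, and form the invertible matrices
\[
N=(\sqrt{w_1}\,z_1,\ \sqrt{w_3}\,z_3),\qquad N'=(\sqrt{w_2}\,z_2,\ \sqrt{w_4}\,z_4).
\]
The relations among the weights say that $NN^*=N'N'^*$, so $V=N^{-1}N'$ is unitary.

Regard $\bC^4$ as the space of $2\times2$ matrices, with its standard norm and symplectic form.
Our sign convention is that $\frac12|z|^2$ generates the flow $z\mapsto e^{is}z$ on $\bC$.
Let $D$ be the set of singular matrices and $\GL$ its complement.
Let $d(X)=\dist(X,D)$, which is the smaller singular value of $X$.
A smooth Jordan curve $\gamma\subset S^2$ has a Hopf torus $K=\{Z:|Z|=1,\ [Z]\in\gamma\}$.
Listing a matrix by its columns, define Lagrangian tori in the unit sphere of $\bC^4$ by
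\[
L(\gamma)=\sqrt{w_1}\,K\times\sqrt{w_3}\,K,\qquad L'(\gamma)=(\sqrt{w_2}\,K\times\sqrt{w_4}\,K)\,V^{-1}.
\]
The weights come from \cite{GL2}, and the passage from weighted points of $S^2$ to matrices is that of Hausmann and Knutson \cite{HK}.

\begin{lem}
\label{lem:dictionary}
Let $X=(a,b)N\in L(\gamma)\cap L'(\gamma)$.
Then $a\perp b$ and $|a|^2+|b|^2=1$.
If $X\in D$, then $a=0$ or $b=0$.
If $X\in\GL$, then the points $[a+\zeta_jb]$ form a similar copy of $Q$ inscribed in $\gamma$.
\end{lem}

\begin{proof}
The columns of $X$ and $XV$ are the vectors $\sqrt{w_j}(a+\zeta_jb)$, so $a+\zeta_jb\in K$ for all $j$.
On the unit circle, $|a+\zeta b|^2=|a|^2+|b|^2+2\,\mathrm{Re}(\zeta\,a^*b)$.
The right side is an affine function of $\zeta$ which equals $1$ at four noncollinear points, so it is constant.
The assertions follow.
\end{proof}

Next we deform the curve.
Let $\gamma_t$, $t\in\bR$, be the image of a round circle $\gamma_0$ under a Hamiltonian isotopy of $S^2$ which is stationary outside $[0,1]$.
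After a rotation,
\[
\gamma_0=\{[Z]:|Z_1|^2-|Z_2|^2=h|Z|^2\}
\]
for some $h\in(-1,1)$, and each $\gamma_t$ bounds areas $2\pi(1\pm h)$.
Put $L_0=L(\gamma_0)$ and $L_0'=L'(\gamma_0)$.
The isotopy lifts to a flow on $\bC^2$ generated by a function of the form $|Z|^2G_t([Z])$.
This flow preserves norms and commutes with complex scalars.
Let $H_t(X)$ be the sum of this function over the columns of $X$, let $H'_t(X)=H_t(XV)$, and let $\Phi_t$ and $\Phi'_t$ be their flows.
Then $\Phi_t(L_0)=L(\gamma_t)$ and $\Phi'_t(L'_0)=L'(\gamma_t)$.

For Theorem \ref{thm:B} we also need to vary the angle.
Where the singular values of $X$ are distinct, the gradient of $\frac12d(X)^2$ is the smaller term of the singular value decomposition of $X$.
Its Hamiltonian flow multiplies that term by $e^{is}$.
Now $\frac12d(X)^2$ is $|X|^2$ times a function of $|\det X|/|X|^2\in[0,\frac12]$.
Smooth that function near $\frac12$, where the singular values coincide.
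Call the resulting Hamiltonian $E$ and its flow $g_s$.
This flow fixes $D$ pointwise, and it preserves $X^*X$ because $E$ is invariant under $U(2)\times U(2)$.

Let $P\subset\bR^n$ be a bounded convex open set containing $0$.
Let $\Psi_\lambda$, $\lambda\in P$, be a smooth family of symplectomorphisms of $\GL$ which commute with complex scalars, with $\Psi_0=\mathrm{id}$.
Its variation in a direction $v\in\bR^n$ is generated by a unique Hamiltonian $J_{\lambda,v}$ satisfying $J_{\lambda,v}(cX)=|c|^2J_{\lambda,v}(X)$.
Call the family \emph{tame} if there are $C,\delta>0$ such that, for all $\lambda$ and $v$,
\begin{enumerate}
\item[(T1)] $|\nabla J_{\lambda,v}(X)|\le C|v|\,d(X)$ for all $X\in\GL$, and
\item[(T2)] $\dist(Y,L_0')\ge\delta\,d(Y)$ for all $Y\in\Psi_\lambda(L_0\cap\GL)$ with $d(Y)\le\delta$.
\end{enumerate}
By (T2), the set $I_\lambda=\Psi_\lambda(L_0\cap\GL)\cap L_0'$ is compact.

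\begin{prop}
\label{prop:tame}
The family $\Psi_t=(\Phi'_t)^{-1}\Phi_t$, $-1<t<2$, is tame.
If $\zeta_j=i^{j-1}$ and $0<s_0<\pi/2$, then so is the family $\Psi_{s,t}=(\Phi'_t)^{-1}g_s\Phi_t$, $|s|<s_0$, $-1<t<2$.
\end{prop}

\begin{thm}
\label{thm:spectral}
Suppose that $h,w_1,w_2$ are rational.
Every tame family admits a spectral invariant $\ell:P\to\bR$ with the following properties.
\begin{itemize}
\item {\bf Lipschitz Continuity:} $\ell$ is locally Lipschitz.
\item {\bf Derivative Property:} each $I_\lambda$ is nonempty, and wherever the directional derivative exists,
\[
\min_{I_\lambda}J_{\lambda,v}\ \le\ \partial_v\ell(\lambda)\ \le\ \max_{I_\lambda}J_{\lambda,v}.
\]
\end{itemize}
\end{thm}

\noindent
These are proved in Sections \ref{sec:tame} and \ref{sec:derivative}, respectively.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $\gamma$ is smooth, that it bounds a rational fraction of the area of $S^2$, and that $w_1,w_2$ are rational.
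Choose a Hamiltonian isotopy as above with $\gamma_1=\gamma$, and apply Theorem \ref{thm:spectral} to the family $\Psi_t$.
It shows that $\Phi_1'(I_1)=L(\gamma)\cap L'(\gamma)\cap\GL$ is nonempty.
By Lemma \ref{lem:dictionary}, $\gamma$ inscribes $Q$.

In general, approximate $\gamma$ in $C^1$ by smooth curves $\gamma^n$ which bound rational fractions of the area.
By the intersecting chords theorem, $w_1$, $w_2$ and the angle between the diagonals are free parameters for cyclic quadrilaterals up to similarity.
So we may approximate $Q$ by cyclic quadrilaterals $Q^n$ with rational weights.
Each $\gamma^n$ inscribes a copy of $Q^n$.
No subsequence of these copies shrinks to a point, since $C^1$ convergence would then force the rescaled copies to become collinear.
Hence a subsequence converges to a similar copy of $Q$ on $\gamma$.
\end{proof}

The vertices of a rectangle on $S^2$ lie on a circle.
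Call the area of the smaller cap bounded by this circle the \emph{size} of the rectangle.
Let $m(\gamma,\theta)\in[0,2\pi]$ be the largest size of a $\theta$-rectangle inscribed in $\gamma$, or $0$ if there is none.
By compactness, it is upper semicontinuous in $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Opposite vertices of an inscribed rectangle are at distance at most $2R$, so $m(\gamma,\theta)\le2\pi(1-\cos R)$.
It therefore suffices to prove that
\begin{equation}
\label{e:integral}
\int_0^\pi m(\gamma,\theta)\,d\theta\ \ge\ \pi A .
\end{equation}

Suppose first that $\gamma$ is smooth, $A/\pi$ is rational, and $\overline\Omega\cap-\overline\Omega=\emptyset$.
Then $\overline\Omega$ projects to an embedded disk in $\bR P^2$.
By Moser's argument, an area-preserving isotopy of $\bR P^2$ carries a round disk to it.
Lifting to $S^2$ gives a Hamiltonian isotopy with $\gamma_1=\gamma$ and $\gamma_t\cap-\gamma_t=\emptyset$ for all $t$.
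Take $\zeta_j=i^{j-1}$, so that $w_j=\frac12$ and $N$ is unitary.
The columns of a matrix in $L(\gamma_t)$ are never orthogonal, so its singular values are distinct.
Choose the smoothing so that $E=\frac12d^2$ near every $L(\gamma_t)$.

Fix $0<\epsilon<\pi/2$, put $s_1=\pi/2-\epsilon$, and let $\ell(s,t)$ be the spectral invariant of $\Psi_{s,t}$ for some $s_0>s_1$.
A point of $I_{s,t}$ has the form $(\Phi'_t)^{-1}g_sX$, where $X=(a,b)N\in L(\gamma_t)\cap\GL$ and $g_sX\in L'(\gamma_t)$.
Since $g_s$ preserves $X^*X$, we have $|a+\zeta_jb|=1$ for all $j$.
Thus $a\perp b$, as in Lemma \ref{lem:dictionary}, and $g_s$ multiplies the shorter of $a$ and $b$ by $e^{is}$.
If $b$ is shorter, then $\gamma_t$ contains the points
\[
p_1,p_3=[a\pm b],\qquad p_2,p_4=[a\pm ie^{is}b].
\]
If $a$ is shorter, the same holds with $a$ and $b$ exchanged.
In both cases these points form a $\theta$-rectangle with $\theta=\pi/2+s$.
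At this point of $I_{s,t}$, the Hamiltonians in the $s$ and $t$ directions take the values
\[
E(X)=\frac{\text{size}}{8\pi}\qquad\text{and}\qquad H_t(X)-H'_t(g_sX)=\frac12\sum_{j=1}^4(-1)^{j-1}G_t(p_j).
\]

Now integrate the Derivative Property along the four sides of $[-s_1,s_1]\times[0,1]$.
Every rectangle on $\gamma_0$ has size $A$, so
\[
\ell(s_1,0)-\ell(-s_1,0)=\frac{(\pi-2\epsilon)A}{8\pi},\qquad
\ell(s_1,1)-\ell(-s_1,1)\le\frac1{8\pi}\int_0^\pi m(\gamma,\theta)\,d\theta .
\]
When $s=\pm s_1$, the points $p_1,p_3$ pair off with $p_2,p_4$ at distance at most $\epsilon$.
Hence $|\ell(\pm s_1,1)-\ell(\pm s_1,0)|\le\epsilon\max|\nabla G_t|$.
Combining these estimates and letting $\epsilon\to0$ gives \eqref{e:integral}.

In general, use a Riemann map to exhaust $\Omega$ by smooth closed disks whose areas are rational multiples of $\pi$.
Their boundaries $\gamma^n$ fall under the first case and accumulate only on $\gamma$.
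If they inscribe $\theta$-rectangles whose sizes stay away from $0$, then a subsequence of these converges to a $\theta$-rectangle on $\gamma$.
Thus $\limsup_n m(\gamma^n,\theta)\le m(\gamma,\theta)$ for every $\theta$.
The reverse Fatou lemma now gives \eqref{e:integral} for $\gamma$.
\end{proof}

This last step is the limiting argument of \cite{GL4}.
Inequality \eqref{e:integral} also yields a large rectangle:

\begin{cor}
Under the hypotheses of Theorem \ref{thm:B}, $\gamma$ inscribes a rectangle of size at least $A$. \qed
\end{cor}

\section{Tameness}
\label{sec:tame}

In this section we check that our two families are tame.
We then replace any tame family by a compactly supported one with the same intersections.

\begin{proof}[Proof of Proposition \ref{prop:tame}]
We treat both families together, setting $s=0$ for the first.
The functions $H_t$, $H_t'$, $E$ and $H_t\circ g_{-s}$ are homogeneous of degree two and have Lipschitz gradients on $\bC^4$, uniformly in $s$ and $t$.
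So $\Phi_t$ and $\Phi_t'$ are uniformly bi-Lipschitz.
A singular matrix is a column times a row, and both flows act on it by moving the column.
Thus they preserve $D$ and agree on it, and they distort $d$ by a bounded factor.
On $\GL$ they are smooth.

The Hamiltonians of the family are $E\circ\Phi'_t$ and $(H_t\circ g_{-s}-H'_t)\circ\Phi'_t$.
The gradient of $E$ vanishes on $D$ because $g_s$ fixes $D$ pointwise.
The gradient of $H_t\circ g_{-s}-H'_t$ vanishes on $D$ because $g_s\Phi_tg_{-s}$ and $\Phi_t'$ agree there.
Both gradients are therefore $O(d)$, and (T1) follows.

Suppose that (T2) fails.
Applying $\Phi'_t$, we find parameters $(s_n,t_n)$ and matrices $X_n\in L(\gamma_{t_n})\cap\GL$ with
\[
d_n:=d(X_n)\to0,\qquad \dist\big(g_{s_n}X_n,L'(\gamma_{t_n})\big)=o(d_n).
\]
Write the singular value decomposition as $X_n=u_n\rho_n+d_nu_n^\perp\rho_n^\perp$.
Here $u_n,u_n^\perp$ are orthonormal columns, and $\rho_n,\rho_n^\perp$ are orthogonal rows with $|\rho_n^\perp|=1$.
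Pass to a subsequence along which everything converges, and drop the index to denote limits.
Then $u\rho\in L(\gamma_t)\cap L'(\gamma_t)\cap D$.
By Lemma \ref{lem:dictionary}, $\rho N^{-1}$ is a nonzero multiple of $(1,0)$ or $(0,1)$.
Hence
\[
\omega_j:=\frac{\rho^\perp N^{-1}z_j}{\rho N^{-1}z_j}=c_0+c_1\zeta_j^{\pm1}
\]
for some $c_0$, some $c_1\ne0$, and a sign independent of $j$.
For the second family $N$ is unitary, so $c_0=0$.

Consider the points $[X_nN^{-1}z_j]$ for $j$ odd and $[(g_{s_n}X_n)N^{-1}z_j]$ for $j$ even.
All four lie within $o(d_n)$ of $\gamma_{t_n}$.
Read them in the chart $\omega\mapsto[u_n+\omega u_n^\perp]$ and divide by $d_n$.
They converge to $\omega_1,e^{is}\omega_2,\omega_3,e^{is}\omega_4$.
The curves $\gamma_t$ form a compact family of smooth embedded curves, so these limits are collinear.
But for the first family they form a similar copy of $Q$, and for the second they are $\pm c_1$ and $\pm ie^{is}c_1$ with $|s|<\pi/2$.
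This is a contradiction.
\end{proof}

We use the following standard formula, which expresses the derivative of the action; compare \cite[Proposition 4.1]{GL4}.
If Hamiltonians $F^\lambda_t$, $0\le t\le1$, depend smoothly on $\lambda$, then the variation of their time-one maps in the direction $v$ is generated by
\begin{equation}
\label{e:variation}
Y\longmapsto\int_0^1(\partial_vF^\lambda_t)(X_t)\,dt,
\end{equation}
where $X_t$ is the trajectory of $F_t^\lambda$ which ends at $Y$.

\begin{lem}
\label{lem:cutoff}
Let $\Psi_\lambda$ be a tame family.
There is a smooth family $\psi_\lambda$ with $\psi_0=\mathrm{id}$, generated by Hamiltonians $j_{\lambda,v}$ supported in a fixed compact subset of $\GL$, such that $\psi_\lambda(L_0\cap\GL)\cap L_0'=I_\lambda$ and $j_{\lambda,v}=J_{\lambda,v}$ on $I_\lambda$.
\end{lem}

\begin{proof}
We cut off at a distance from $D$ that grows rapidly in time.
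The path $t\mapsto\Psi_{t\lambda}$ is generated by $F^\lambda_t=J_{t\lambda,\lambda}$, whose gradient is $O(d)$ by (T1).
Euler's identity shows that $F_t^\lambda$ tends to $0$ at $D$, and integrating the gradient then gives $F^\lambda_t=O(d^2)$.

We may assume that $\delta<\frac14$.
Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.
Choose a smooth function $\chi_0$ supported in $[\frac12,2]$ and equal to $1$ near $1$.
For a large constant $k$, set
\[
\varphi(t,X)=\log\frac{d(X)}\delta+k(1-t),\qquad \widetilde F^\lambda_t(X)=\chi(\varphi(t,X))\,\chi_0(|X|)\,F^\lambda_t(X).
\]
This Hamiltonian is smooth and compactly supported in $\GL$.
It is invariant under unit scalars, so its flow preserves the unit sphere.
There the gradients of $F_t^\lambda$ and $\widetilde F^\lambda_t$ are at most $C'd$, with $C'$ independent of $k$ and $\lambda$.
So if $k\ge2C'$, then $\varphi$ decreases at rate at least $k/2$ along trajectories of either Hamiltonian in the unit sphere.
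Let $\psi_\lambda$ be the time-one map of $\widetilde F_t^\lambda$.

Let $X_t$ be a trajectory of $\widetilde F^\lambda_t$ which starts in $L_0\cap\GL$.
If $\varphi(1,X_1)\ge0$, then the cutoff never affects it, and $X_1=\Psi_\lambda(X_0)$.
Otherwise, let $t_0$ be the first time at which $\varphi\le0$.
Then $X_{t_0}=\Psi_{t_0\lambda}(X_0)$ and $d(X_{t_0})\le\delta$.
The trajectory is stationary after time $t_0+2/k$, so
\[
|X_1-X_{t_0}|\le\frac{2C'}k\,e^{2C'/k}\,d(X_{t_0})<\delta\,d(X_{t_0})
\]
for $k$ large.
By (T2), $X_1\notin L_0'$.

Conversely, a trajectory of $F_t^\lambda$ which ends in $I_\lambda$ ends with $d>\delta$, so it has $\varphi>0$ throughout.
It is therefore a trajectory of $\widetilde F_t^\lambda$.
This identifies the intersection with $I_\lambda$.
Along these trajectories, \eqref{e:variation} takes the same value for $F$ and $\widetilde F$.
For $\widetilde F$ it defines $j_{\lambda,v}$.
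For $F$ it is homogeneous, and so equals $J_{\lambda,v}$.
\end{proof}

\section{The Round Circle}
\label{sec:round}

This section identifies the pair $L_0,L_0'$ inside a cotangent bundle.
Given a closed submanifold $T$ of a closed manifold $M$ and a closed $1$-form $\alpha$ on $T$, the \emph{twisted conormal bundle} is
\[
\Lambda(T,\alpha)=\{\xi\in T^*_yM:\ y\in T,\ \xi|_{T_yT}=\alpha\}.
\]
Call $\Lambda(T,\alpha)$ and $\Lambda(T',\alpha')$ a \emph{good pair} if
\begin{itemize}
\item $T$ and $T'$ meet transversely in a nonempty set,
\item $\alpha$ and $\alpha'$ restrict to the same form on $T\cap T'$, and
\item the periods of $\alpha$ and $\alpha'$ lie in a common group $p\bZ$, with $p>0$.
\end{itemize}

Identify $T^*U(2)$ with the set of pairs $(U,\xi)$, where $\xi$ is Hermitian, so that the canonical $1$-form is $\frac12\mathrm{Im}\tr(\xi\,U^{-1}dU)$.
The polar decomposition $X=U\sqrt\xi$, with $\xi=X^*X$, gives
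\[
\tfrac12\mathrm{Im}\tr(X^*dX)=\tfrac12\mathrm{Im}\tr(\xi\,U^{-1}dU).
\]
It therefore identifies $\GL$ symplectically with the open set $\{\xi>0\}\subset T^*U(2)$.

Write $\xi=\frac12((\tr\xi)I+x\cdot\boldsymbol\sigma)$, where $x\in\bR^3$ and $\boldsymbol\sigma$ is the triple of Pauli matrices.
Rank one orthogonal projections correspond in this way to unit vectors.
Put $\Pi=\mathrm{diag}(1,0)$, and let $e$, $e'$ and $\nu$ be the unit vectors corresponding to $\Pi$, $V\Pi V^{-1}$ and $U^{-1}\Pi U$.
Then $\nu\cdot e=|U_{11}|^2-|U_{12}|^2$.
If $|X|=1$, the rows of $X$ have squared norms $\frac12(1\pm x\cdot\nu)$, its columns have squared norms $\frac12(1\pm x\cdot e)$, and $2|\det X|=\sqrt{1-|x|^2}$.
The same statements hold for $UV$ and $XV$ with $e'$ in place of $e$.

Put $\sigma=2w_1-1$ and $\sigma'=2w_2-1$.
For $|q|<1$, define
\[
\Lambda_q=\{\tr\xi=1,\ \ x\cdot\nu=h,\ \ x\cdot e=\sigma,\ \ \nu\cdot e=q\}\subset T^*U(2),
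\]
and define $\Lambda_q'$ in the same way using $e'$ and $\sigma'$.

\begin{lem}
\label{lem:equations}
A point of $\GL$ lies in $L_0$ if and only if it lies in $\Lambda_q$ with
\[
q=\frac{\sigma h}{1+\sqrt{1-|x|^2}}.
\]
The same holds for $L_0'$, $\Lambda'_q$ and $\sigma'$.
\end{lem}

\begin{proof}
The first three equations of $\Lambda_q$ prescribe the squared norms of the rows and columns of $X$, and they hold on $L_0$.
Assume them.
Then $|X_{ij}|^2$ is the product of the $i$th row value and the $j$th column value, plus $(-1)^{i+j}c$ for some real $c$.
We have $X\in L_0$ exactly when $c=0$, and $|X_{11}X_{22}|^2-|X_{12}X_{21}|^2=c$.

Write $\det X=\omega\Delta$ with $\Delta=|\det X|$.
Diagonalizing $\xi$ shows that $\sqrt{1+2\Delta}\;U=X+\Delta(X^*)^{-1}$.
The first row of this matrix is $(X_{11}+\omega\overline{X_{22}},\ X_{12}-\omega\overline{X_{21}})$.
Hence
\[
(1+2\Delta)\,\nu\cdot e=\sigma h+4c+2\,\mathrm{Re}\big(\overline\omega(X_{11}X_{22}+X_{12}X_{21})\big)=\sigma h+\Big(4+\frac2\Delta\Big)c .
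\]
This proves the first statement.
For the second, replace $X$ by $XV$.
\end{proof}

Set $\Lambda=\Lambda_{\sigma h}$ and $\Lambda'=\Lambda'_{\sigma'h}$.

\begin{lem}
\label{lem:good}
If $h,w_1,w_2$ are rational, then $\Lambda$ and $\Lambda'$ are a good pair.
Moreover, there is $\epsilon>0$ such that $|x|<1-\epsilon$ on $\Lambda_q\cap\Lambda'_{q'}$ whenever $|q-\sigma h|\le\epsilon$ and $|q'-\sigma'h|\le\epsilon$.
\end{lem}

\begin{proof}
The diagonal unitary matrices act on $U(2)$ from the left and from the right.
The hypersurface $\{\nu\cdot e=q\}$ is a single orbit.
It is a $3$-torus, and its stabilizer is the circle of scalars.
The first three equations of $\Lambda_q$ prescribe constant values for the covector on the four generators of the action.
So $\Lambda_q$ is the twisted conormal bundle of an invariant, hence closed, $1$-form.
Its periods are generated by $\frac\pi2(1\pm h)$ and $\frac\pi2(1\pm\sigma)$.
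After right translation by $V$, the same applies to $\Lambda'_q$.
All these periods are rational multiples of $\pi$.

Write $\xi=N^*\Gamma N$.
The equations $\tr\xi=1$, $x\cdot e=\sigma$, $x\cdot e'=\sigma'$ say that $z_j^*\Gamma z_j=1$ for all $j$.
As in Lemma \ref{lem:dictionary}, this means that $\Gamma$ is diagonal with trace $1$.
So the solutions form a line which contains positive definite matrices.
It follows that $e$ and $e'$ are independent, and that the line is $x_0+\bR n$, where $n$ is a unit normal to $e$ and $e'$, $x_0\perp n$, and $\kappa:=|x_0|^2<1$.

The circles $\nu\cdot e=\sigma h$ and $\nu\cdot e'=\sigma'h$ therefore meet transversely, at the two points
\[
\nu=hx_0\pm\sqrt{1-h^2\kappa}\;n .
\]
The map $\nu:U(2)\to S^2$ is a submersion whose fibers are the orbits of the left action.
So the bases of $\Lambda$ and $\Lambda'$ meet transversely in two such orbits.
On these, both $1$-forms are determined by $\tr\xi=1$ and $x\cdot\nu=h$, so they agree.
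Thus the pair is good.

At a point of $\Lambda\cap\Lambda'$, solving $x\cdot\nu=h$ on the line $x_0+\bR n$ gives
\[
|x|^2=\kappa+\frac{h^2(1-\kappa)^2}{1-h^2\kappa}=1-\frac{(1-\kappa)(1-h^2)}{1-h^2\kappa}<1 .
\]
The two solutions $(\nu,x)$ vary continuously with $(q,q')$, which gives the last assertion.
\end{proof}

\begin{thm}[{\bf Straightening Theorem}]
\label{thm:straight}
Every compact subset of $\GL$ lies in an open set $O\subset\GL$ for which there are compactly supported Hamiltonian diffeomorphisms $\vartheta,\vartheta'$ of $T^*U(2)$ with
\[
\vartheta(\Lambda)\cap O=L_0\cap O,\qquad\vartheta'(\Lambda')\cap O=L_0'\cap O,\qquad\vartheta(\Lambda)\cap\vartheta'(\Lambda')\subset O .
\]
\end{thm}

If $Q$ is a rectangle, then $\sigma=\sigma'=0$, and the two lemmas show that we may take $O=\GL$ and $\vartheta=\vartheta'=\mathrm{id}$.
The Appendix treats the general case.

\section{The Derivative Property}
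\label{sec:derivative}

We now construct a spectral invariant for a good pair and deduce Theorem \ref{thm:spectral}.
The method of adding a variable and quantizing by sheaves is Tamarkin's \cite{tamarkin}.
Vichery used it to define spectral invariants \cite{vichery}, and Asano and Ike applied it, with a circle-valued variable, to the planar peg problem \cite{AI}.
In this setting the Derivative Property needs no genericity assumption.

A \emph{sheaf} will mean a locally bounded complex of sheaves of vector spaces over a field $\mathbf k$.
Its microsupport $\SSu$ is a closed conic subset of the cotangent bundle.
We use the following facts from \cite[Sections 5.3--5.4]{KS}.
\begin{enumerate}
\item[(S1)] The microsupport of the constant sheaf on a closed submanifold is its conormal bundle.
That of the constant sheaf on a smooth domain $\{f\ge0\}$ consists of zero covectors and the positive multiples of $df$ along the boundary.
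A sheaf with microsupport in the zero section has locally constant cohomology.
\item[(S2)] If $f$ is proper, then every covector in $\SSu(Rf_*\cF)$ pulls back to a covector in $\SSu(\cF)$.
\item[(S3)] If $\SSu(\cF)$ contains no nonzero conormal to a submanifold $S$, then $\SSu(\cF|_S)$ consists of restrictions of covectors in $\SSu(\cF)$.
\item[(S4)] If $\SSu(\cF)\cap-\SSu(\cG)$ lies in the zero section, then $\SSu(\cF\otimes\cG)\subset\SSu(\cF)+\SSu(\cG)$.
\item[(S5)] If $\cF$ is a sheaf on an interval with coordinate $u$, and $\SSu(\cF)$ contains no positive multiple of $du$, then $R\Gamma([u_0,u_1];\cF)\to\cF_{u_0}$ is an isomorphism.
\end{enumerate}
We also use the quantization theorem of Guillermou, Kashiwara and Schapira \cite[Theorem 3.7 and Remark 3.9]{GKS}, applying their kernel to a given sheaf.
\begin{enumerate}
\item[(S6)] Let $\widehat\psi_\lambda$, $\lambda\in P$, be a smooth family of homogeneous symplectomorphisms of the complement of the zero section in $T^*Y$, with $\widehat\psi_0=\mathrm{id}$ and homogeneous Hamiltonians $\widehat\jmath_{\lambda,v}$.
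Then each bounded sheaf $\cF_0$ on $Y$ is the restriction to $\lambda=0$ of a sheaf $\cF$ on $Y\times P$ with the following property.
Every nonzero covector in $\SSu(\cF)$ has the form $(\beta,(\lambda,\eta))$, where $\beta\in\widehat\psi_\lambda(\SSu(\cF_0)\setminus0)$ and $\eta(v)=-\widehat\jmath_{\lambda,v}(\beta)$.
\end{enumerate}

\begin{prop}
\label{prop:conormal}
Let $\Lambda=\Lambda(T,\alpha)$ and $\Lambda'=\Lambda(T',\alpha')$ be a good pair in $T^*M$.
Let $\psi_\lambda$, $\lambda\in P$, be a smooth family with $\psi_0=\mathrm{id}$, generated by Hamiltonians $j_{\lambda,v}$ supported in a fixed compact set.
Then each $\psi_\lambda(\Lambda)\cap\Lambda'$ is nonempty.
Moreover, there is a locally Lipschitz function $\ell:P\to\bR$ such that $\partial_v\ell(\lambda)$, where it exists, lies between the extreme values of $j_{\lambda,v}$ on $\psi_\lambda(\Lambda)\cap\Lambda'$.
\end{prop}

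\begin{proof}
We first build a sheaf whose microsupport records the intersections.
Let $\bS=\bR/p\bZ$, and choose primitives $f:T\to\bS$ and $f':T'\to\bS$ of $\alpha$ and $\alpha'$.
Write $(y,t;\xi,\tau)$ for points of $T^*(M\times\bS)$.
Let $\cF_0$ be the constant sheaf on $\{y\in T,\ t+f(y)=0\}$.
Its microsupport consists of the covectors along this submanifold with $\xi|_T=\tau\alpha$.

The functions $\widehat\jmath_{\lambda,v}=\tau\,j_{\lambda,v}(y,\xi/\tau)$ extend by zero to $\tau=0$, smoothly off the zero section.
Integrating them along rays in $P$ gives a homogeneous family $\widehat\psi_\lambda$, and by \eqref{e:variation} they are its Hamiltonians.
This family preserves $\tau$, is the identity where $\tau=0$, and elsewhere covers $\psi_\lambda$ under the map to $(y,\xi/\tau)$.
Let $\cF$ be given by (S6).

A covector in $\SSu(\cF)$ with $\tau=0$ has $\eta=0$, and its component $\xi$ is zero or conormal to $T$.
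Since $T$ and $T'$ are transverse, (S3) applies to $T'\times\bS\times P$.
Restrict $\cF$ to this submanifold and push it forward by the proper map $(y,t,\lambda)\mapsto(\lambda,t+f'(y))$.
This gives a sheaf $\cG$ on $P\times\bS$.
By (S2) and (S3), every nonzero covector $\eta+\tau\,dt$ in $\SSu(\cG)$ over $\lambda$ satisfies
\begin{equation}
\label{e:slopes}
\tau\ne0\quad\text{and}\quad\eta(v)=-\tau\,j_{\lambda,v}(Y)\ \text{ for some }Y\in\psi_\lambda(\Lambda)\cap\Lambda'\text{ and all }v.
\end{equation}
Let $\cG_\lambda$ be the pullback to $\bR$ of the restriction of $\cG$ to $\{\lambda\}\times\bS$.
At $\lambda=0$, that restriction is the pushforward of the constant sheaf on $T\cap T'$ by the locally constant map $f'-f$.
So $\cG_0$ has discrete nonempty support.
Choose a nonzero class $c_0\in H^0_c(\bR;\cG_0)$ supported at a single point $t_0$.

Next we define $\ell$.
Let $\varpi:P\times\bR\to P\times\bS$ be the covering map.
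For a closed set $Z\subset P\times\bR$, let $\cH(Z)$ be the pushforward of $\cG\otimes\varpi_!\mathbf k_Z$ to $P$.
Its stalk at $\lambda$ is $R\Gamma_c(Z_\lambda;\cG_\lambda)$, where $Z_\lambda\subset\bR$ is the slice of $Z$.
When $Z=P\times\bR$, the sheaf $\varpi_!\mathbf k_Z$ is locally constant.
By \eqref{e:slopes}, (S1), (S2) and (S4), $\cH(P\times\bR)$ then has locally constant cohomology.
Since $P$ is convex, $c_0$ extends uniquely to a global class $c$, with values $c_\lambda\in H^0_c(\bR;\cG_\lambda)$.
Set
\[
\ell(\lambda)=\inf\{t:\ c_\lambda\text{ restricts to }0\text{ in }H^0_c([t,\infty);\cG_\lambda)\}\in[-\infty,\infty].
\]
Then $\ell(0)=t_0$.

Consider a segment $\lambda(u)=\lambda(0)+uv$ in $P$, with $u$ in an open interval.
We claim that if $j_{\lambda(u),v}<\mu$ on $\psi_{\lambda(u)}(\Lambda)\cap\Lambda'$ for all $u$, then
\begin{equation}
\label{e:slopebound}
\ell(\lambda(u_1))\le\ell(\lambda(u_0))+\mu(u_1-u_0)\qquad\text{for }u_0<u_1 .
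\end{equation}
By (S3), the description \eqref{e:slopes} persists when we restrict $\cG$ over the segment.
Fix $t_1\in\bR$ and let $Z=\{t\ge t_1+\mu u\}$.
Locally, $\varpi_!\mathbf k_Z$ is the sum of a constant sheaf and at most one constant sheaf on a half-plane.
Its microsupport consists of covectors $\tau'(dt-\mu\,du)$ with $\tau'\ge0$.
The microsupport of $\cG$ consists of covectors $\tau(dt-j\,du)$ with $j<\mu$, so (S4) applies.
A sum of two such covectors with no $dt$ component equals $\tau'(j-\mu)\,du$, which is a nonpositive multiple of $du$.
By (S2) and (S5), if the image of $c$ in $\cH(Z)$ vanishes at $u_0$, then it vanishes over $[u_0,u_1]$, and so at $u_1$.
Thus $\ell(\lambda(u_0))<t_1+\mu u_0$ implies $\ell(\lambda(u_1))\le t_1+\mu u_1$.
This proves \eqref{e:slopebound}.

The Hamiltonians are bounded, locally uniformly in $\lambda$.
Applying \eqref{e:slopebound} to $v$ and $-v$ shows that $\ell$ is finite and locally Lipschitz.
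By transversality $\Lambda\cap\Lambda'$ is compact, so all the sets $\psi_\lambda(\Lambda)\cap\Lambda'$ lie in one compact set.
Hence a strict bound $j_{\lambda,v}<\mu$ on the intersection at $\lambda$ persists at nearby parameters.
Now \eqref{e:slopebound}, for $v$ and $-v$, gives the two bounds on the derivative.
Finally, if the intersection were empty at $\lambda$, it would be empty nearby.
Then \eqref{e:slopebound} would hold on a short segment for every real $\mu$, which is impossible for a finite function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Take $\psi_\lambda$ from Lemma \ref{lem:cutoff}, and extend it by the identity to $T^*U(2)$.
Apply Theorem \ref{thm:straight} to a compact set containing the supports of its Hamiltonians and all of the sets $I_\lambda$.
Since $\psi_\lambda$ preserves $O$ and is the identity outside it,
\[
\psi_\lambda\vartheta(\Lambda)\cap\vartheta'(\Lambda')=I_\lambda .
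\]
Choose compactly supported Hamiltonian isotopies $\vartheta_u$ and $\vartheta_u'$, for $-1<u<2$, which equal the identity at $u=0$ and $\vartheta,\vartheta'$ at $u=1$.
By Lemma \ref{lem:good}, Proposition \ref{prop:conormal} applies to the family $(\vartheta_u')^{-1}\psi_\lambda\vartheta_u$ over $P\times(-1,2)$.
At $u=1$ the intersection is $(\vartheta')^{-1}(I_\lambda)$, and the Hamiltonian in the direction $v$ is $j_{\lambda,v}\circ\vartheta'$.
Since $j_{\lambda,v}=J_{\lambda,v}$ on $I_\lambda$, the restriction of $\ell$ to $u=1$ has the required properties.
\end{proof}

\appendix
\section{Proof of the Straightening Theorem}

We reduce to a statement about lines in a strip.
Let $W=\bigcup_{|q|<1}\Lambda_q$.
The $3$-torus from the proof of Lemma \ref{lem:good} acts freely on $\{|\nu\cdot e|<1\}\subset U(2)$, with quotient the interval $(-1,1)$.
The set $W$ is a level of the moment map for the lifted action.
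Its quotient $\Sigma$ is therefore symplectomorphic to $T^*(-1,1)$, and each $\Lambda_q$ maps to the fiber over $q$.

The function $y=x\cdot(\nu\times e)$ is an affine coordinate on each fiber.
The Gram determinant of $x,\nu,e$ gives
\begin{equation}
\label{e:gram}
y^2=|x|^2(1-q^2)-h^2-\sigma^2+2h\sigma q .
\end{equation}
At $|x|=1$ and $q=\sigma h$, the right side is $(1-h^2)(1-\sigma^2)>0$.
Decrease the constant $\epsilon$ of Lemma \ref{lem:good} so that, whenever $|x|\ge1-\epsilon$ and $|q-\sigma h|\le\epsilon$, we have $|q|<1$ and the right side is positive.

The quotient of $L_0$ by the torus is a circle, with coordinate the argument of $X_{11}X_{22}/(X_{12}X_{21})$.
Removing $D$ removes one point of it.
So $L_0\cap\GL$ maps to an embedded open arc in $\Sigma$.
By Lemma \ref{lem:equations}, this arc is $\{|x|<1,\ q=q_0(|x|)\}$, where $q_0(r)=\sigma h/(1+\sqrt{1-r^2})$.

Choose $r_0\in(1-\epsilon,1)$ so close to $1$ that $|q_0-\sigma h|<\epsilon$ on $[r_0,1)$, and that the given compact set lies in
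\[
O=\{|x|<r_0\tr\xi\}\subset\GL .
\]
Arrange that $\epsilon$ and $r_0$ also satisfy the corresponding conditions for $\sigma'$.
Choose a smooth function $q_1$ on $[0,\infty)$ which equals $q_0$ near $[0,r_0]$, stays within $\epsilon$ of $\sigma h$ on $[r_0,\infty)$, and is eventually equal to $\sigma h$.
By \eqref{e:gram}, the curve $\{q=q_1(|x|)\}$ consists of a compact subarc of the previous arc and two branches parametrized by $|x|\ge r_0$, one with $y>0$ and one with $y<0$.
It is a properly embedded line which agrees with the fiber over $\sigma h$ outside a compact set.

Choose a compactly supported smooth isotopy from that fiber to this line.
Beyond its support, the strip $\{|q-\sigma h|<\epsilon,\ |x|>1\}$ has infinite area on each side of the fiber.
By adding a time-dependent bump there, we can make the signed area swept out vanish at all times.
The corrected isotopy of lines is then induced by a compactly supported Hamiltonian on $\Sigma$.
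Pull this Hamiltonian back to $W$, and extend it to a function with compact support in $\{|\nu\cdot e|<1\}\subset T^*U(2)$.
It is constant along the characteristic leaves of $W$, so its flow preserves $W$ and covers the flow on $\Sigma$.
Let $\vartheta$ be its time-one map, and construct $\vartheta'$ in the same way.

By construction, $\vartheta(\Lambda)\cap O=L_0\cap O$, and the rest of $\vartheta(\Lambda)$ lies in $W$ with $|x|\ge r_0$ and $|q-\sigma h|\le\epsilon$.
The corresponding statements hold for $\vartheta'(\Lambda')$.
By Lemma \ref{lem:good}, the two do not meet outside $O$.
This proves Theorem \ref{thm:straight}. \qed

\end{document}
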